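\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\sig}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\tm}{T_{max}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\uU}{\underline{U}}
\newcommand{\us}{u_\star}

\begin{document}
\title{Finite-time blow-up with and without symmetry in a fully parabolic\\
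Keller-Segel system with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Neumann problem for
\[
 u_t=\na\cdot\big(D(u)\na u-S(u)\na v\big)-\kappa_1u+\kappa_2w,\quad
 v_t=\Del v-v+w,\quad w_t=\Del w-\lambda_1w+\lambda_2u
\]
in dimensions $n\ge3$, where $D(\xi)\simeq\xi^{m-1}$ and $S(\xi)\simeq\xi^\sig$ for large $\xi$.
In balls, finite-time blow-up is shown to occur at every mass level if
\[
 \sig>m-1+\frac4n\qquad\mbox{and}\qquad\sig>\frac2n,
\]
whereas all solutions are global if one of these inequalities is strictly reversed.
Thus the critical lines found by Tao and Winkler for a parabolic-elliptic simplification also govern the fully parabolic model.
In three dimensions we remove symmetry as well: if $\sig>\max\{m+\frac13,1\}$, then in every smooth bounded domain
there is an open set of initial data leading to finite-time blow-up. For $m\ge\frac23$, and in particular
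for linear diffusion, this covers the entire supercritical range.
\end{abstract}

\section{Introduction}

Proofs of chemotactic collapse commonly rely on two idealizations. The signal is assumed to adjust instantaneously,
so that its equation becomes elliptic, and the population is assumed to be radially symmetric. Neither is dictated by the
applications, and it is a basic question whether the critical exponents found with their help survive without them.

For direct signal production, the standard example is
\[
 u_t=\na\cdot(D(u)\na u)-\na\cdot(S(u)\na v),\qquad v_t=\Del v-v+u,
\]
with $D(\xi)\simeq\xi^{m-1}$ and $S(\xi)\simeq\xi^\sig$ as $\xi\to\infty$. Here the line $\sig=m-1+\frac2n$ separates
boundedness (\cite{TW12}) from the existence of unbounded solutions (\cite{W10}). Blow-up in finite time
has been obtained for radial solutions, in parts of the supercritical region, by estimating an energy in terms of its
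dissipation rate (\cite{W13}, \cite{CS}, \cite{CF}).

This paper treats the case in which the attractant is produced indirectly, by a second diffusing component.
In a smoothly bounded domain $\Om\subset\R^n$ we consider
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\na\cdot(D(u)\na u)-\na\cdot(S(u)\na v)-\kappa_1u+\kappa_2w, & x\in\Om,\ t>0,\\[1mm]
 v_t=\Del v-v+w, & x\in\Om,\ t>0,\\[1mm]
 w_t=\Del w-\lambda_1w+\lambda_2u, & x\in\Om,\ t>0,\\[1mm]
 \pa_\nu u=\pa_\nu v=\pa_\nu w=0, & x\in\pa\Om,\ t>0,\\[1mm]
 (u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\Om.
 \end{array}\right.
\end{equation}
Systems of this form describe populations that switch between a chemotactic phenotype $u$ and a signal-secreting
phenotype $w$ (\cite{MLP}, \cite{PW}).

Tao and Winkler \cite{TW25} investigated the variant in which the second equation is replaced by
$0=\Del v-\frac1{|\Om|}\io w+w$. For $n\ge3$ they constructed radial solutions that blow up in finite time when
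\begin{equation}\label{sig}
 \sig>m-1+\frac4n\qquad\mbox{and}\qquad\sig>\frac2n,
\end{equation}
and they proved global existence when one of these inequalities is strictly reversed. Their construction rests on a cooperative system
for the cumulated densities of $u$ and $w$, which arises because the elliptic equation expresses $v_r$ through the mass of $w$.

Much less is known for (\ref{0}) itself. The unboundedness results of which we are aware all concern $n\ge4$ and $\kappa_1=\kappa_2=0$,
and they use that a Lyapunov functional due to Fujie and Senba \cite{FS17} is unbounded from below (see also \cite{FS19}).
In this way Mao and Li \cite{ML} found radial solutions blowing up in finite or infinite time when $\sig>m-1+\frac4n$.
Finite-time blow-up was established by Mao, Liu and Li for radial solutions in the case $D\equiv1$, $S(\xi)=\xi$,
first for $n\ge5$ (\cite{MLL1}) and then for $n=4$ and masses above $64\pi^2$ (\cite{MLL2}).
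As pointed out in \cite{ML}, arguments based on very negative energy are not available in the physical dimension $n=3$,
where the functional is bounded from below.

\medskip\noindent
{\bf Main results.}\quad
Throughout the paper we assume that $n\ge3$, that $\kappa_1,\kappa_2\ge0$ and $\lambda_1,\lambda_2>0$, and that
\begin{equation}\label{DS}
 D,S\in C^3([0,\infty)),\qquad D>0,\qquad S\ge0,\qquad S(0)=0.
\end{equation}
Initial data are called \emph{admissible} if they are nonnegative, $u_0,w_0\in W^{1,\infty}(\Om)$, and $v_0\in W^{2,\infty}(\Om)$ with
$\pa_\nu v_0=0$ on $\pa\Om$. Such data give rise to a classical solution on a maximal interval $[0,\tm)$, and $u$ is unbounded
if $\tm<\infty$ (Lemma \ref{loc}). Our blow-up results only need the one-sided bounds
\begin{equation}\label{super}
 D(\xi)\le K_D\xi^{m-1}\quad\mbox{and}\quad S(\xi)\ge k_S\xi^\sig\qquad\mbox{for all }\xi>\xi_0
\end{equation}
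with some positive $K_D,k_S,\xi_0$ and some real $m,\sig$. The stationary signals generated by a density $f$ are denoted by
\[
 \cW f:=\lambda_2(\lambda_1-\Del)^{-1}f\qquad\mbox{and}\qquad\cV f:=(1-\Del)^{-1}\cW f,
\]
with Neumann boundary conditions.

Our first theorem asserts finite-time blow-up for (\ref{0}) in the whole range (\ref{sig}).

\begin{theo}\label{thA}
Let $n\ge3$ and $\Om=B_R\subset\R^n$, and assume (\ref{super}) and (\ref{sig}). Then there is $\delta=\delta(n)\in(0,1)$ such that
for all $M>0$, $L>0$ and $T^\star>0$ one can find $\rho_0\in(0,R)$ with the following property. If the initial data are
admissible and radially symmetric with
\begin{equation}\label{A1}
 \io u_0=M,\qquad \|v_0-\cV u_0\|_{W^{2,\infty}(\Om)}+\|w_0-\cW u_0\|_{L^\infty(\Om)}\le L
\end{equation}
and
\begin{equation}\label{A2}
 \int_{B_{\rho_0}}u_0\ge(1-\delta)M,
\end{equation}
then $\tm<T^\star$ and $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$.

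If $n\ge4$ and (\ref{sig}) is replaced by $\sig=m-1+\frac4n>\frac2n$, then there is $M_0>0$ such that the same holds for all $M\ge M_0$.
\end{theo}

The proof uses no energy. As in \cite{JL} and \cite{TW25}, we compare the cumulated density of $u$ with a collapsing barrier.
The cooperative structure of \cite{TW25} is replaced by a property of the heat kernel: if most of the mass has recently
stayed in $B_{(1+\eta)r}$, then the signal gradient on the \emph{smaller} sphere $\pa B_r$ points inward. The barrier therefore
generates the attraction which it needs in order to keep shrinking.

Our second theorem dispenses with symmetry in three dimensions.

\begin{theo}\label{thB}
Let $\Om\subset\R^3$ be any bounded domain with smooth boundary, and assume (\ref{super}) with
\begin{equation}\label{sig3}
 \sig>m+\frac13\qquad\mbox{and}\qquad\sig>1.
\end{equation}
Then for all $M>0$ and $T^\star>0$ there are $\varepsilon>0$ and an admissible triple
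$(u^\circ,v^\circ,w^\circ)\in C^\infty(\bom)^3$ with $\io u^\circ=M$ such that for all admissible initial data satisfying
\[
 \|u_0-u^\circ\|_{L^1(\Om)}+\|v_0-v^\circ\|_{W^{2,\infty}(\Om)}+\|w_0-w^\circ\|_{L^\infty(\Om)}<\varepsilon
\]
we have $\tm<T^\star$ and $\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Om)}=\infty$.
\end{theo}

Here the lower bound for the energy is turned into an advantage. We show that a suitable variant of the functional from \cite{FS17} has
a minimizing sequence whose limit carries an atom, much as for entropies of Bose-Einstein type (\cite{BGT}).
Solutions starting near this ground state can dissipate very little, and this forces $\int u|\na v|^2$ to be small near the atom.
On the other hand, this quantity cannot be small for a smooth solution. The static prototype of the latter fact is the inequality
\[
 \int_{\R^3}\bigg|\int_{\R^3}\frac{x-y}{|x-y|}f(y)\,dy\bigg|^2f(x)\,dx\ge\frac13\bigg(\int_{\R^3}f\bigg)^3,\qquad 0\le f\in L^1(\R^3),
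\]
which follows from a symmetrization in the spirit of Melnikov \cite{Mel}, because the cosines of the angles of a triangle add up to at
least $1$. Symmetrization is not available when the signal depends on the past of $u$. We use instead a determinant identity
(Lemma \ref{det}), in which the leading term is controlled by the Euclidean case of Hamilton's matrix Harnack inequality \cite{Ham}.

The exponents in these theorems are sharp in the following sense. For $\kappa_1=\kappa_2=0$ the next statement is essentially contained in
\cite{DW} and \cite{ML}; we include a short proof along the lines of \cite{ML} and \cite{TW25}.

\begin{prop}\label{prop}
Let $n\ge3$ and $\Om\subset\R^n$ be a bounded domain with smooth boundary. Suppose that
$D(\xi)\ge k_D\xi^{m-1}$ and $S(\xi)\le K_S\xi^\sig$ for all $\xi>\xi_0$, where $k_D,K_S,\xi_0>0$, and that
$\sig<m-1+\frac4n$ or $\sig<\frac2n$. Then $\tm=\infty$ for all admissible initial data.
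\end{prop}

In particular, if $n=3$ and $m\ge\frac23$, then $\sig=m+\frac13$ is the critical line for finite-time blow-up in every domain;
for linear diffusion the critical exponent is $\sig=\frac43$. We do not obtain blow-up without symmetry when $n\ge4$, or when $n=3$ and $\sig\le1$.
Apart from the last assertion of Theorem \ref{thA}, the critical lines themselves are not treated.

\section{Local existence and a representation of the signal}

We abbreviate $\|\cdot\|_p:=\|\cdot\|_{L^p(\Om)}$. Constants denoted by $C$ may change from line to line.

\begin{lem}\label{loc}
For all admissible data there are $\tm\in(0,\infty]$ and a unique triple of nonnegative functions in
$\bigcap_{q>n}C^0([0,\tm);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\tm))$ that solves (\ref{0}) classically and is such that
\[
 \mbox{if }\tm<\infty,\quad\mbox{then}\quad\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_\infty=\infty.
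\]
Moreover $v\in C^{4,2}(\bom\times(0,\tm))$, and in balls radial symmetry of the data is preserved.
\end{lem}
\begin{proof}
This is the standard local theory for triangular parabolic systems (\cite[Sections 14 and 15]{Am}; see \cite{DW} and \cite{ML} for
$\kappa_1=\kappa_2=0$). Nonnegativity holds because $S(0)=0$ and the zero-order coupling is cooperative. The additional regularity of $v$
follows by applying Schauder estimates to the third and then to the second equation.
\end{proof}

We use the well-known bounds
\begin{equation}\label{sg}
 \|e^{s\Del}f\|_q+s\|\Del e^{s\Del}f\|_q\le C\Big(1+s^{-\frac n2(\frac1p-\frac1q)}\Big)\|f\|_p,\qquad s>0,\ 1\le p\le q\le\infty,
\end{equation}
for the Neumann heat semigroup. We write $G(x,s):=(4\pi s)^{-n/2}e^{-|x|^2/4s}$ and
\[
 k(s):=\lambda_2\int_0^se^{-(s-\tau)}e^{-\lambda_1\tau}d\tau .
\]
Then $0<k(s)\le\lambda_2se^{-\min\{1,\lambda_1\}s}$ and $k(s)=\lambda_2s+O(s^2)$ as $s\searrow0$.

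Given a solution and a nonnegative function $\us\in W^{1,\infty}(\Om)$, to be specified in each application, we set
\[
 u(\cdot,t):=\us\quad\mbox{for }t<0
\]
and define
\begin{equation}\label{tv}
 \tv(t):=\int_0^\infty k(s)e^{s\Del}u(t-s)\,ds,\qquad \tw(t):=\lambda_2\int_0^\infty e^{-\lambda_1s}e^{s\Del}u(t-s)\,ds.
\end{equation}
This pair solves the second and third equations of (\ref{0}) and equals $(\cV\us,\cW\us)$ for $t\le0$. Hence for $t\ge0$,
\begin{equation}\label{phi}
 \phi(t):=v(t)-\tv(t)=e^{-t}e^{t\Del}(v_0-\cV\us)+\lambda_2^{-1}k(t)e^{t\Del}(w_0-\cW\us).
\end{equation}
Finally, let
\begin{equation}\label{V}
 V(x,t):=\int_0^\infty k(s)\io G(x-y,s)u(y,t-s)\,dy\,ds,\qquad h:=\tv-V,
\end{equation}
so that $v=V+h+\phi$. The next lemma says that, in the interior, only $V$ can become singular.

\begin{lem}\label{rep}
Let $L>0$ and $\Om'\subset\subset\Om$. There is $C>0$ such that whenever
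\[
 \|\us\|_1+\|u_0\|_1+\|v_0-\cV\us\|_{W^{2,\infty}(\Om)}+\|w_0-\cW\us\|_\infty\le L,
\]
for all $t\in(0,\min\{1,\tm\})$ we have
\begin{align}
 &\|u\|_1+\|w\|_1\le C,\qquad\Big|\io u-\io u_0\Big|\le Ct,\label{r1}\\
 &\|\phi\|_\infty+\|\phi_t\|_\infty+\|\Del\phi\|_\infty+\|\Del v\|_1\le C,\label{r2}\\
 &\|h\|_{C^2(\overline{\Om'})}+\|h_t\|_{C^1(\overline{\Om'})}\le C.\label{r3}
\end{align}
If $n=3$, then also $\|v\|_\infty+\|V\|_\infty\le C$.
\end{lem}
\begin{proof}
The pair $(\io u,\io w)$ solves a linear ODE system with initial values bounded in terms of $L$, which gives (\ref{r1}).
The bounds for $\phi$ follow from (\ref{phi}) and (\ref{sg}), because $k(t)\le\lambda_2t$ and $\Del$ commutes with $e^{t\Del}$ on $v_0-\cV\us$.
Also by (\ref{sg}), $\|\Del\tv\|_1\le C\int_0^\infty s^{-1}k(s)\,ds<\infty$. If $n=3$, then $\|\tv\|_\infty$ and $\|V\|_\infty$
are at most $C\int_0^\infty k(s)(1+s^{-3/2})\,ds<\infty$.

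Let $W$ be defined like $V$, with $\lambda_2e^{-\lambda_1s}$ in place of $k(s)$. Then
\begin{equation}\label{VW}
 V_t=\Del V-V+W,\qquad W_t=\Del W-\lambda_1W+\lambda_2u
\end{equation}
in the sense of distributions in $\Om\times(-\infty,\tm)$. Therefore $\bar h:=\tw-W$ and $h$ solve
$\bar h_t=\Del\bar h-\lambda_1\bar h$ and $h_t=\Del h-h+\bar h$ there. Both are bounded in $L^1(\Om)$, uniformly for $t<\min\{1,\tm\}$.
Interior parabolic estimates thus bound all derivatives of $\bar h$, and then of $h$, on compact subsets of $\Om$.
\end{proof}

\section{Blow-up in balls. Proof of Theorem \ref{thA}}

In this section $\Om=B_R$, the data are radial, $\us:=u_0$, and $\omega_n:=|\pa B_1|$.

\subsection{A concentrated population is attracted inward}

The effect of a spherical shell of radius $\vr$ on the signal gradient at radius $1$, after a delay $s$, is described by
\[
 P(\vr,s):=\frac1{\omega_n}\int_{\pa B_1}\frac{1-\vr z_1}2\,G(e_1-\vr z,s)\,dS_z,\qquad\vr\ge0,\ s>0.
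\]
Let $\bar p(s):=\sup_{\vr\ge0}|P(\vr,s)|$ and $p_\eta(s):=\min_{0\le\vr\le1+\eta}P(\vr,s)$ for $\eta\ge0$.

\begin{lem}\label{ker}
We have $\bar p\in L^1((0,\infty))$, and there are $\eta\in(0,1)$ and $\delta\in(0,\frac18)$, depending only on $n$, such that
$\int_0^\infty(p_\eta-12\delta\bar p)\,ds>0$.
\end{lem}
\begin{proof}
Since $|e_1-\vr z|=|z-\vr e_1|$ for $|z|=1$, and since $|\pa B_1\cap B_\tau(x)|\le C\tau^{n-1}$ for all $x\in\R^n$ and $\tau>0$,
\[
 |P(\vr,s)|\le Cs^{\frac{1-n}2}\int_{\pa B_1}e^{-|z-\vr e_1|^2/8s}dS_z\le C.
\]
Moreover $P(\vr,s)=-s\,\pa_{x_1}\bar G(e_1)$, where $\bar G(x):=\omega_n^{-1}\int_{\pa B_1}G(x-\vr z,s)\,dS_z$. This function is radial, so
$\na\bar G(0)=0$, and it satisfies $|D^2\bar G|\le Cs^{-1-n/2}$. Hence $\bar p(s)\le C\min\{1,s^{-n/2}\}$, which is integrable as $n\ge3$.

For $\vr\le1$ the integrand defining $P$ is positive almost everywhere. By continuity, $p_0(s)>0$ and $p_\eta(s)\to p_0(s)$ as $\eta\searrow0$
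for each $s>0$. As $|p_\eta|\le\bar p$, the claim follows by dominated convergence.
\end{proof}

We fix these $\eta$ and $\delta$ and put $c_0:=\frac{\lambda_2}4\int_0^\infty(p_\eta-12\delta\bar p)\,ds$.

\begin{lem}\label{in}
For all $M,L>0$ there are $r_0\in(0,\min\{\frac R2,\frac{\eta^2}4\})$ and $T_0\in(0,1)$ such that the following holds for all radial admissible data
satisfying (\ref{A1}). If $0<r\le r_0$, $0<t<\min\{T_0,\tm\}$ and
\begin{equation}\label{conc}
 \int_{B_{(1+\eta)r}}u(\cdot,t')\ge(1-4\delta)M\qquad\mbox{for all }t'\in[t-r^{3/2},t],
\end{equation}
then $-v_r(r,t)\ge c_0Mr^{3-n}$.
\end{lem}
\begin{proof}
By (\ref{r1}) we can choose $T_0$ such that $\io u(\cdot,t')\le(1+4\delta)M$ for all $t'<\min\{T_0,\tm\}$.
Differentiating (\ref{V}), rescaling and using the symmetry of $u$, we obtain
\[
 -V_r(r,t)=r^{3-n}\int_0^\infty k_r(s)J(s)\,ds,\qquad J(s):=\io P\Big(\frac{|y|}r,s\Big)u(y,t-r^2s)\,dy,
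\]
where $k_r(s):=\frac{k(r^2s)}{r^2s}\in(0,\lambda_2]$ tends to $\lambda_2$ as $r\to0$.
If $s\le r^{-1/2}$, then by (\ref{conc}) the mass of $u(\cdot,t-r^2s)$ in $B_{(1+\eta)r}$ differs from $M$ by at most $4\delta M$, and the mass
outside this ball is at most $8\delta M$. Hence $J(s)\ge M(p_\eta(s)-12\delta\bar p(s))$. For all $s$ we have $J(s)\ge-2M\bar p(s)$. Thus
\[
 -\frac{V_r(r,t)}{Mr^{3-n}}\ge\int_0^{r^{-1/2}}k_r\,(p_\eta-12\delta\bar p)\,ds-2\lambda_2\int_{r^{-1/2}}^\infty\bar p\,ds,
\]
and the right-hand side tends to $4c_0$ as $r\to0$. Since $h$ and $\phi$ are radial, (\ref{r2}) and (\ref{r3}) give $|h_r|+|\phi_r|\le Cr$ for $r\le\frac R2$.
The claim follows for small $r_0$.
\end{proof}

\subsection{Taxis dominates near the origin}

Assume the hypotheses of either part of Theorem \ref{thA}. We fix $\ell\ge1$ with
\begin{equation}\label{ell}
 \Big(\frac{1+\eta/2}{1+\eta}\Big)^\ell\le\delta.
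\end{equation}
We also fix $\beta,\gamma\in(0,1)$ so small that
\begin{equation}\label{bg}
 (n-\gamma)\sig>2+\beta,\qquad\mbox{and}\qquad(n-\gamma)(\sig-m)+n-4>0\quad\mbox{if }\sig>m.
\end{equation}
This is possible because in the critical case, where $n\ge4$, we have $\sig\le m$. Given $M>0$, let
\[
 c_1:=\frac{M\delta\gamma}{\omega_nR^\gamma},\qquad c_2:=\frac{\ell+1}{\omega_n},\qquad I(r):=\big[c_1r^{\gamma-n},\,c_2Mr^{-n}\big].
\]

\begin{lem}\label{dom}
Let $M>0$, with $M\ge M_0$ for some suitably large $M_0$ in the critical case. Then for all sufficiently small $r>0$ and all $\xi\in I(r)$,
\begin{equation}\label{dom1}
 \omega_nr^{n-1}\Big\{c_0Mr^{3-n}S(\xi)-\frac{n+\ell}r\,\xi D(\xi)\Big\}>M\ell r^{-\beta}.
\end{equation}
\end{lem}
\begin{proof}
For small $r$, each $\xi\in I(r)$ exceeds $\xi_0$. By (\ref{super}), the second term in braces divided by the first is at most
\[
 \frac{(n+\ell)K_D}{c_0k_SM}\,\xi^{m-\sig}r^{n-4}.
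\]
If $\sig>m$, this is $O(r^{(n-\gamma)(\sig-m)+n-4})$, which tends to $0$ by (\ref{bg}). If $\sig\le m$, it is at most
\[
 \frac{(n+\ell)K_Dc_2^{m-\sig}}{c_0k_S}\,M^{m-\sig-1}r^{n(\sig-m+1)-4}.
\]
This tends to $0$ with $r$ under (\ref{sig}). In the critical case it equals $CM^{-4/n}$ with $C$ independent of $M$ and $r$, which is
at most $\frac12$ for $M\ge M_0$. In all cases, for small $r$ the left-hand side of (\ref{dom1}) is therefore at least
$\frac12\omega_nc_0Mk_Sc_1^\sig r^{2-(n-\gamma)\sig}$, and (\ref{bg}) yields the claim.
\end{proof}

\subsection{Conclusion. Proof of Theorem \ref{thA}}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $r_0$ and $T_0$ be as in Lemma \ref{in}, and let $r_1\in(0,r_0]$ be such that (\ref{dom1}) holds for $r\le r_1$.
By (\ref{r2}) we have $\omega_nr^{n-1}|v_r|\le\|\Del v\|_1\le c_3$ for $t<\min\{1,\tm\}$, with $c_3=c_3(M,L)$. Put
\[
 c_4:=\max_{0\le\xi\le c_2Mr_1^{-n}}\big\{c_3S(\xi)+\omega_n(n+\ell)R^{n-2}\xi D(\xi)\big\},\qquad
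 \theta:=\kappa_1M+M\ell r_1^{-\beta}+c_4+1.
\]
Choose $T\in(0,\min\{T_0,T^\star,\delta M/\theta\})$ so small that $\rho_0:=(\beta T)^{1/\beta}<\min\{1,R\}$, and let
$\rho(t):=(\beta(T-t))^{1/\beta}$. Then $\rho'=-\rho^{1-\beta}\in[-1,0)$ on $[0,T)$. Our barrier is
\[
 \uU(r,t):=M\Big\{1-\Big(\frac{\rho(t)}r\Big)^\ell-2\delta+\delta\Big(\frac rR\Big)^\gamma\Big\}-\theta t,\qquad 0<r\le R,\ 0\le t<T.
\]
Let the data satisfy (\ref{A1}) and (\ref{A2}), and suppose that $\tm>T$. We claim that $U(r,t):=\int_{B_r}u(\cdot,t)$ satisfies
\begin{equation}\label{cmp}
 U>\uU\qquad\mbox{in }(0,R]\times[0,T).
\end{equation}
We have $\uU<0$ for $r\le\rho(t)$, and $\uU<(1-\delta)M-\theta t$ everywhere. So (\ref{cmp}) holds for $r\le\rho(t)$, it holds at $t=0$ by (\ref{A2}),
and it holds at $r=R$ because $U(R,t)\ge Me^{-\kappa_1t}\ge M-\theta t$.
If (\ref{cmp}) fails, there is thus a first time $t\in(0,T)$ at which $U(r,t)=\uU(r,t)$ for some $r\in(\rho(t),R)$. At this point
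$U_r=\uU_r$, $U_{rr}\ge\uU_{rr}$ and $U_t\le\uU_t$.

Since $U_r=\omega_nr^{n-1}u$, the first two of these relations show that
\[
 u=\frac M{\omega_nr^n}\Big\{\ell\Big(\frac\rho r\Big)^\ell+\delta\gamma\Big(\frac rR\Big)^\gamma\Big\}\in I(r)
 \qquad\mbox{and}\qquad u_r\ge-\frac{n+\ell}r\,u
\]
at $(r,t)$. Integrating the first equation of (\ref{0}) over $B_r$ gives
$U_t\ge\omega_nr^{n-1}(D(u)u_r-S(u)v_r)-\kappa_1U$, where $U=\uU\le M$ at $(r,t)$. Moreover
$\uU_t=M\ell(\rho/r)^\ell\rho^{-\beta}-\theta\le M\ell r^{-\beta}-\theta$, as $\beta\le\ell$ and $\rho<r$. Hence
\begin{equation}\label{touch}
 \omega_nr^{n-1}\Big\{-S(u)v_r-\frac{n+\ell}r\,uD(u)\Big\}\le M\ell r^{-\beta}+\kappa_1M-\theta\qquad\mbox{at }(r,t).
\end{equation}
If $r>r_1$, the left-hand side is at least $-c_4$, which contradicts the choice of $\theta$.

So let $r\le r_1$. For $t'\in[t-r^{3/2},t]$ and $t'':=\max\{t',0\}$ we have $\rho(t'')\le\rho(t)+r^{3/2}\le(1+\frac\eta2)r$.
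Since $U\ge\uU$ up to time $t$, (\ref{ell}) yields
\[
 \int_{B_{(1+\eta)r}}u(\cdot,t')\ge\uU((1+\eta)r,t'')\ge(1-3\delta)M-\theta T\ge(1-4\delta)M.
\]
By Lemma \ref{in}, $-v_r(r,t)\ge c_0Mr^{3-n}$. Now (\ref{touch}) contradicts (\ref{dom1}), because $\theta\ge\kappa_1M$. This proves (\ref{cmp}).

Letting $t\nearrow T$ in (\ref{cmp}), we find that $U(r,T)\ge(1-3\delta)M$ for every $r\in(0,R]$. This is impossible for the bounded function $u(\cdot,T)$.
Hence $\tm\le T<T^\star$, and Lemma \ref{loc} completes the proof.
\end{proof}

\section{Blow-up without symmetry. Proof of Theorem \ref{thB}}

In this section $n=3$, (\ref{super}) and (\ref{sig3}) hold, and $M>0$ is fixed.

\subsection{A ground state which carries an atom}

Let $\iota\in C^\infty([0,\infty);[0,1])$ vanish on $[0,\xi_0+1]$ and equal $1$ on $[\xi_0+2,\infty)$. Define
\[
 \Psi(\xi):=-\int_\xi^\infty\frac{\iota D}S,\qquad g(\xi):=-\int_0^\xi\Psi,\qquad\Phi(\xi):=\int_0^\xi(1-\iota)D,
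\]
where $\iota D/S:=0$ on $[0,\xi_0+1]$. Then $D=S\Psi'+\Phi'$. The functions $\Psi\le0$ and $\Phi\ge0$ are bounded and nondecreasing,
and $g$ is nondecreasing and Lipschitz continuous. By (\ref{sig3}) we can fix $\vt\in(0,\frac23)$ with $\vt\ge1+m-\sig$. Then (\ref{super}) gives
\begin{equation}\label{g}
 0\le g(\xi)\le C\xi^\vt\quad\mbox{for all }\xi\ge0,\qquad\mbox{and}\qquad\alpha:=2-3\vt>0.
\end{equation}

We equip $X:=\{f\in W^{2,2}(\Om):\pa_\nu f=0\}$ with the scalar product
$\langle f_1,f_2\rangle_X:=\io(1-\Del)f_1\,(\lambda_1-\Del)f_2$, which induces the usual topology. As $X$ is compactly embedded in $C^0(\bom)$, the relation
\[
 \langle\cV\nu,f\rangle_X=\lambda_2\int_{\bom}f\,d\nu\qquad\mbox{for all }f\in X
\]
extends $\cV$ to a bounded linear map from finite signed measures on $\bom$ into $X$. This map takes weakly-$*$ convergent sequences to
strongly convergent ones. For a function $\phi_0\in C_0^\infty(\Om)$ and nonnegative $f\in L^1(\Om)$ we set
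\[
 E(f):=-\frac12\|\cV f\|_X^2-\lambda_2\io f\phi_0-\lambda_2\io g(f),\qquad
 E_\star:=\inf\Big\{E(f)\ :\ f\ge0,\ \io f=M\Big\}.
\]
The functional $E$ is Lipschitz continuous on bounded sets of nonnegative functions in $L^1(\Om)$. In particular, $E_\star$ is finite and can be approached by smooth functions.

\begin{lem}\label{atom}
There are a nonnegative $\phi_0\in C_0^\infty(\Om)$, nonnegative functions $f_j\in C^\infty(\bom)$ with $\io f_j=M$, a measure $\mu$ on $\bom$ and a point
$x_0\in\Om$ such that $E(f_j)\to E_\star$, $f_j\stackrel*\rightharpoonup\mu$ and $\mu(\{x_0\})>0$.
\end{lem}
\begin{proof}
Let $x_1\in\Om$, and let $\vr_0\in(0,1)$ with $B_{6\vr_0}(x_1)\subset\Om$ be specified below. Take $\phi_0:=\Lambda\psi$, where
$\psi\in C_0^\infty(B_{\vr_0}(x_1))$ satisfies $0\le\psi\le1=\psi(x_1)$ and $\Lambda>0$. The constants in this proof are independent of $\vr_0$ and $\Lambda$.
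Let $(f_j)$ be a smooth minimizing sequence with weak-$*$ limit $\mu$, and let $v_\infty:=\cV\mu+\phi_0$.

For $f\ge0$ of mass $M$ we have $\|\cV f\|_\infty\le C$ and $0\le\frac12\|\cV f\|_X^2+\lambda_2\io g(f)\le C$. Concentrating $f$ at $x_1$ shows that
$E_\star\le-\lambda_2\Lambda M$, whence $\int\psi\,d\mu\ge M-C/\Lambda$. We fix $\Lambda$ so large that $\mu(B_{\vr_0}(x_1))\ge\frac M2$ and that $v_\infty$
attains its maximum over $\bom$ at some $x_0\in B_{\vr_0}(x_1)$. Writing $B_\vr=B_\vr(x_0)$, we then have $\mu(B_{2\vr_0})\ge\frac M2$.

For $\vr\le2\vr_0$ let $\zeta_\vr(x):=\zeta(\frac{x-x_0}\vr)$, where $\zeta\in C_0^\infty(B_2(0);[0,1])$ equals $1$ on $B_1(0)$. We compare $f_j$ with the function obtained
from $(1-\zeta_\vr)f_j$ by adding a mollified point mass of size $\io\zeta_\vr f_j$ at $x_0$. As $g$ is nondecreasing, this change lowers $\io g(f_j)$ by at most
\[
 \int_{B_{2\vr}}g(f_j)\le CM^\vt\vr^{3(1-\vt)}=C\vr^{1+\alpha}.
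\]
We first remove the mollification and then let $j\to\infty$. With $\nu:=(\int\zeta_\vr\,d\mu)\,\delta_{x_0}-\zeta_\vr\mu$, this gives
\[
 E_\star\le E_\star-\lambda_2\int v_\infty\,d\nu-\frac12\|\cV\nu\|_X^2+C\vr^{1+\alpha}.
\]
Here $\int v_\infty\,d\nu=\int\zeta_\vr\,(v_\infty(x_0)-v_\infty)\,d\mu\ge0$, so that $\|\cV\nu\|_X^2\le C\vr^{1+\alpha}$.
Since $\|\zeta_{\vr/4}\|_X\le C\vr^{-1/2}$, it follows that
\[
 \mu(B_\vr\setminus B_{\vr/2})\le\int\zeta_\vr(1-\zeta_{\vr/4})\,d\mu=\int\zeta_{\vr/4}\,d\nu
 =\lambda_2^{-1}\langle\cV\nu,\zeta_{\vr/4}\rangle_X\le C\vr^{\alpha/2}.
\]
Summation over $\vr=2^{1-i}\vr_0$, $i\ge0$, yields $\mu(B_{2\vr_0}\setminus\{x_0\})\le C\vr_0^{\alpha/2}$. If $\vr_0$ was chosen so small that this is at most $\frac M4$,
then $\mu(\{x_0\})\ge\frac M4$.
\end{proof}

We fix these objects, translate $x_0$ to the origin, and keep the notation $v_\infty:=\cV\mu+\phi_0$. Near the atom, $v_\infty$ looks like a tilted cone.

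\begin{lem}\label{cone}
Let $a:=\frac{\lambda_2}{8\pi}\mu(\{0\})>0$. There is $b\in\R^3$ such that with $Z_\infty(y):=-a|y|+b\cdot y$,
\[
 (\na v_\infty)(r\,\cdot)\to\na Z_\infty\quad\mbox{in }L^2(B_2)\qquad\mbox{as }r\searrow0.
\]
\end{lem}
\begin{proof}
We have $\Del^2v_\infty-\lambda_2\mu\in L^2(\Om)$, and $-\frac{|x|}{8\pi}$ is a fundamental solution of $\Del^2$ in $\R^3$. Hence
$v_\infty+\frac{\lambda_2}{8\pi}|\cdot|*\mu\in W^{4,2}_{loc}(\Om)\subset C^1(\Om)$. Therefore $\na v_\infty(x)+a\frac x{|x|}$ is almost everywhere the sum of a continuous function and
$-\frac{\lambda_2}{8\pi}\int_{\bom\setminus\{0\}}\frac{x-y}{|x-y|}d\mu(y)$. The latter is bounded, and it has a limit as $x\to0$ by dominated convergence.
\end{proof}

\subsection{Solutions near the ground state dissipate little}

For $r\in(0,1)$ we let $\us=\us^r$ be a member of the sequence $(f_j)$ such that
\begin{equation}\label{us}
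 E(\us)\le E_\star+r^2\qquad\mbox{and}\qquad\|\cV\us-\cV\mu\|_X\le r^2.
\end{equation}
We denote by $\cB_r$ the set of admissible data satisfying
\begin{equation}\label{Br}
 \|u_0-\us\|_1+\|v_0-\cV\us-\phi_0\|_{W^{2,\infty}(\Om)}+\|w_0-\cW\us\|_\infty<r^2.
\end{equation}
We shall prove that for small $r$, all data in $\cB_r$ lead to $\tm\le r^2$. To this end, until the end of Section \ref{sec_low} and in Lemma \ref{up} we consider
\begin{equation}\label{H}
 \mbox{small $r>0$ and initial data in $\cB_r$ for which }\tm>r^2.
\end{equation}
Lemma \ref{rep} applies to these with some $L$ independent of $r$. All constants below are independent of $r$ and of the data, and all limits
as $r\to0$ are uniform with respect to the data.

\begin{lem}\label{diss}
With $z:=\Psi(u)-v$, we have
\[
 \int_0^{r^2}\|\tv_t\|_{W^{1,2}(\Om)}^2\,dt+\int_0^{r^2}\!\!\io S(u)|\na z|^2\,dx\,dt\le Cr^2.
\]
\end{lem}
\begin{proof}
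Following \cite{FS17}, we insert $\tw=\tv_t+(1-\Del)\tv$ into $\tw_t+(\lambda_1-\Del)\tw=\lambda_2u$ and test by $\tv_t$. This gives
\[
 \frac12\frac d{dt}\big\{\|\tv_t\|_2^2+\|\tv\|_X^2\big\}+2\|\na\tv_t\|_2^2+(1+\lambda_1)\|\tv_t\|_2^2=\lambda_2\io u\tv_t.
\]
Thus $\cF:=\frac12\|\tv_t\|_2^2+\frac12\|\tv\|_X^2-\lambda_2\io uv-\lambda_2\io g(u)$ satisfies
\[
 \cF'+2\|\na\tv_t\|_2^2+(1+\lambda_1)\|\tv_t\|_2^2=\lambda_2\io u_tz-\lambda_2\io u\phi_t.
\]
Since $u_t=\na\cdot(S(u)\na z+\na\Phi(u))-\kappa_1u+\kappa_2w$ and $\Phi'\Psi'\ge0$,
\[
 \io u_tz\le-\io S(u)|\na z|^2-\io\Phi(u)\Del v+\io(\kappa_2w-\kappa_1u)z.
\]
By Lemma \ref{rep} and the boundedness of $\Phi$ and $\Psi$, we conclude that
\begin{equation}\label{en}
 \cF'+\|\tv_t\|_{W^{1,2}(\Om)}^2+\lambda_2\io S(u)|\na z|^2\le C\qquad\mbox{on }(0,r^2].
\end{equation}
Completing the square, we can write
\[
 \cF=\frac12\|\tv_t\|_2^2+\frac12\|\tv-\cV u\|_X^2+E(u)-\lambda_2\io u(\phi-\phi_0).
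\]
For $t\le r^2$, Lemma \ref{rep} and (\ref{Br}) give $\|\phi-\phi_0\|_\infty+|\io u-M|\le Cr^2$. By Lipschitz continuity of $E$, we get $\cF(r^2)\ge E_\star-Cr^2$.
As $t\searrow0$, (\ref{tv}) and (\ref{sg}) show that $\tv\to\cV\us$ in $X$ and $\tw\to\cW\us$ in $L^2(\Om)$, and hence that $\tv_t\to0$ in $L^2(\Om)$.
Therefore (\ref{us}) and (\ref{Br}) imply $\lim_{t\searrow0}\cF(t)\le E_\star+Cr^2$. It remains to integrate (\ref{en}).
\end{proof}

\subsection{Rescaling near the atom}

Let $b_r:=\na(h+\phi)(0,0)$. For $y\in B_2$ and $s\in[0,1]$ we put
\[
 Z(y,s):=r^{-1}V(ry,r^2s)+b_r\cdot y,\qquad\widehat u(y,s):=r^3u(ry,r^2s),
\]
and we write $Q:=B_2\times(0,1)$. By Lemma \ref{loc}, $Z\in C^{4,2}(Q)$.

\begin{lem}\label{resc}
We have
\begin{align}
 &|\na Z(y,s)-(\na v)(ry,r^2s)|\le Cr^{1/2}\quad\mbox{in }B_2\times[0,1],\label{z1}\\
 &\int_0^1\|Z_s\|_{W^{1,2}(B_2)}^2\,ds\le Cr,\label{z2}\\
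 &\sup_{s\in[0,1]}\|\na Z(\cdot,s)-\na Z_\infty\|_{W^{1,q}(B_2)}\to0\quad\mbox{as }r\to0\qquad\mbox{for each }q\in[2,3),\label{z3}\\
 &\|Z_{ss}-2\Del Z_s+\Del^2Z-\lambda_2\widehat u\|_{L^2(Q)}\le Cr^2.\label{z4}
\end{align}
\end{lem}
\begin{proof}
By (\ref{r2}) and elliptic regularity, $\phi(t)$ is bounded in $W^{2,6}(\Om)\hookrightarrow C^{3/2}(\bom)$, and $\|\phi(t)-\phi(0)\|_\infty\le Ct$.
Interpolation gives $\|\na\phi(t)-\na\phi(0)\|_\infty\le Ct^{1/3}$. Together with (\ref{r3}), this shows that $|\na(h+\phi)-b_r|\le Cr^{1/2}$ in
$B_{2r}\times[0,r^2]$, which is (\ref{z1}).

A change of variables yields
\[
 \int_0^1\Big(\|\na Z_s\|_{L^2(B_2)}^2+\|Z_s\|_{L^6(B_2)}^2\Big)ds
 =\frac1r\int_0^{r^2}\Big(\|\na V_t\|_{L^2(B_{2r})}^2+\|V_t\|_{L^6(B_{2r})}^2\Big)dt.
\]
Since $V_t=\tv_t-h_t$, (\ref{z2}) follows from Lemma \ref{diss}, (\ref{r3}) and the embedding $W^{1,2}(\Om)\hookrightarrow L^6(\Om)$.

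By (\ref{us}) and (\ref{Br}), $\|\na v_0-\na v_\infty\|_2\le Cr^2$, so that $\|(\na v_0-\na v_\infty)(r\,\cdot)\|_{L^2(B_2)}\le Cr^{1/2}$.
Lemma \ref{cone}, (\ref{z1}) and (\ref{z2}) thus imply that $\na Z(\cdot,s)\to\na Z_\infty$ in $L^2(B_2)$, uniformly in $s\in[0,1]$. Next,
\[
 Z(\cdot,s)=\int_0^\infty\frac{k(r^2\tau)}{r^2}\,G(\cdot,\tau)*\widehat u(\cdot,s-\tau)\,d\tau+b_r\cdot y,
\]
where $\widehat u$ is now regarded as a function on $\R^3$ that vanishes outside $r^{-1}\Om$. Its mass is bounded, and $r^{-2}k(r^2\tau)\le\lambda_2\tau$.
Using the $L^p$ norm of $D^iG(\cdot,\tau)$ for $\tau<1$ and its $L^\infty$ norm for $\tau>1$, for $i\in\{2,3\}$ and $1\le p<\frac32$ we obtain
\[
 \|D^iZ(\cdot,s)\|_{L^p(B_2)}\le C\int_0^1\tau^{1-\frac i2-\frac32(1-\frac1p)}d\tau+C\int_1^\infty\tau^{-\frac i2-\frac12}d\tau\le C(p).
\]
So $\na Z(\cdot,s)$ is bounded in $W^{2,p}(B_2)$. This space is compactly embedded in $W^{1,q}(B_2)$ if $p$ is close to $\frac32$, and (\ref{z3}) follows.

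Finally, by (\ref{VW}) the function in (\ref{z4}) equals $-(1+\lambda_1)r^2(Z_s-\Del Z)-\lambda_1r^3V(ry,r^2s)$. Hence (\ref{z4}) results from (\ref{z2}), (\ref{z3})
and the boundedness of $V$.
\end{proof}

Positivity of $u$ enters through the following matrix inequality.

\begin{lem}\label{har}
In the sense of symmetric matrices, $D^2Z-\frac12(\Del Z)I\ge-\big(\frac12|Z_s|+Cr\big)I$ in $Q$.
\end{lem}
\begin{proof}
The heat kernel satisfies $D^2G+\frac G{2s}I=\frac{x\otimes x}{4s^2}G\ge0$. Let $G*u$ stand for $\io G(x-y,s)u(y,t-s)\,dy$. Then (\ref{V}) gives
\[
 D^2V\ge-\frac12\Big(\int_0^\infty\frac{k(s)}s\,G*u\,ds\Big)I\qquad\mbox{and}\qquad V_t-\Del V=\int_0^\infty k'(s)\,G*u\,ds.
\]
Since $|k'(s)-k(s)/s|\le C\min\{s,1\}$ and $0\le G*u\le Cs^{-3/2}$, the two integrals differ by at most $C$. Thus
$D^2V-\frac12(\Del V)I\ge-(\frac12V_t+C)I$. Rescaling multiplies $D^2V$ and $V_t$ by $r$.
\end{proof}

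\subsection{A determinant identity and a lower bound for $\int u|\na v|^2$}\label{sec_low}

We fix a radial function $\chi\in C_0^\infty(B_2;[0,1])$ with $\chi=1$ on $B_1$, and a nonnegative $\eta\in C_0^\infty((0,1))$ with $\int_0^1\eta=1$.

\begin{lem}\label{det}
For all $F\in C^4(B_2)$,
\begin{equation}\label{id}
 \int\chi|\na F|^2\Del^2F=8\int\chi\det\Big(D^2F-\frac12(\Del F)I\Big)+\cR[F],
\end{equation}
where
\[
 \cR[F]:=\int\Big\{\Del\chi\,\Del F\,|\na F|^2+4\Del F\,\na\chi\cdot D^2F\na F-(\Del F)^2\,\na\chi\cdot\na F
 +\frac83\na\chi\cdot{\rm cof}(D^2F)\na F\Big\}.
\]
Moreover, $\cR[Z_\infty]=\frac{8\pi}3a^3+8\pi a|b|^2$.
\end{lem}
\begin{proof}
We integrate by parts twice and use $\Del|\na F|^2=2|D^2F|^2+2\na F\cdot\na\Del F$. The left-hand side of (\ref{id}) becomes
\[
 \int\chi\big\{2\Del F|D^2F|^2+\na F\cdot\na(\Del F)^2\big\}+\int\Del F\big\{\Del\chi|\na F|^2+4\na\chi\cdot D^2F\na F\big\}.
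\]
Here $\int\chi\na F\cdot\na(\Del F)^2=-\int\chi(\Del F)^3-\int(\Del F)^2\na\chi\cdot\na F$. For a symmetric $3\times3$ matrix $B$ with trace $\tau$, the characteristic
polynomial is $\det(B-xI)=\det B-\frac x2(\tau^2-|B|^2)+x^2\tau-x^3$. Taking $x=\frac\tau2$ gives
\[
 2\tau|B|^2-\tau^3=8\det\Big(B-\frac\tau2I\Big)-8\det B.
\]
Since $3\det D^2F=\na\cdot({\rm cof}(D^2F)\na F)$, one more integration by parts proves (\ref{id}).

With $e:=y/|y|$ we have $\na Z_\infty=b-ae$, $D^2Z_\infty=-\frac a{|y|}(I-e\otimes e)$, $\Del Z_\infty=-\frac{2a}{|y|}$ and
${\rm cof}(D^2Z_\infty)=\frac{a^2}{|y|^2}e\otimes e$. Terms that are odd in $y$ integrate to zero, and
$\int\frac{\Del\chi}{|y|}=\int\frac{\na\chi\cdot e}{|y|^2}=-4\pi$. The four terms of $\cR[Z_\infty]$ are therefore
$8\pi a(a^2+|b|^2)$, $0$, $-16\pi a^3$ and $\frac{32\pi}3a^3$.
\end{proof}

\begin{lem}\label{low}
For sufficiently small $r$, we have $\lambda_2\int_Q\eta\chi\widehat u|\na Z|^2\ge\pi a^3$.
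\end{lem}
\begin{proof}
By (\ref{z3}) and the Sobolev inequality, $\na Z(\cdot,s)\to\na Z_\infty$ in $L^p(B_2)$ for all $p<\infty$, and $D^2Z(\cdot,s)\to D^2Z_\infty$ in $L^q(B_2)$ for all $q<3$, uniformly in $s$.
In particular, $|\na Z|^2$ and $D^2Z\na Z$ are bounded in $L^2(B_2)$. Thus (\ref{z4}) shows that
\[
 \lambda_2\int_Q\eta\chi\widehat u|\na Z|^2=\int_Q\eta\chi|\na Z|^2\big(Z_{ss}-2\Del Z_s+\Del^2Z\big)+O(r^2).
\]
The terms containing time derivatives are
\begin{align*}
 \int_Q\eta\chi|\na Z|^2Z_{ss}&=-\int_Q\chi Z_s\big(\eta'|\na Z|^2+2\eta\na Z\cdot\na Z_s\big),\\
 -2\int_Q\eta\chi|\na Z|^2\Del Z_s&=2\int_Q\eta\na Z_s\cdot\big(|\na Z|^2\na\chi+2\chi D^2Z\na Z\big).
\end{align*}
Both tend to $0$ by (\ref{z2}), H\"older's inequality and the embedding $W^{1,2}(B_2)\hookrightarrow L^6(B_2)$.

To the remaining term we apply (\ref{id}). If the determinant of $D^2Z-\frac12(\Del Z)I$ is negative, then this matrix has a negative eigenvalue, whose modulus
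is controlled by Lemma \ref{har}. Hence
\[
 \det\Big(D^2Z-\frac12(\Del Z)I\Big)\ge-C|D^2Z|^2(|Z_s|+r)\qquad\mbox{in }Q.
\]
By (\ref{z2}) and (\ref{z3}),
\[
 \int_Q|D^2Z|^2(|Z_s|+r)\le C\sup_{s}\|D^2Z\|_{L^{12/5}(B_2)}^2\int_0^1\big(\|Z_s\|_{L^6(B_2)}+r\big)ds\to0.
\]
Finally, $\cR[Z(\cdot,s)]\to\cR[Z_\infty]\ge\frac{8\pi}3a^3$ uniformly in $s$, because $\cR$ is at most quadratic in the second derivatives.
\end{proof}

\subsection{Conclusion. Proof of Theorem \ref{thB}}

The two inequalities in (\ref{sig3}) now force the same integral to be small.

\begin{lem}\label{up}
We have $\int_Q\eta\chi\widehat u|\na Z|^2\le C(r+r^{\sig-1}+r^\alpha)$.
\end{lem}
\begin{proof}
Let $\chi_r(x):=\chi(\frac xr)$ and $Y(x,t):=(\na Z)(\frac xr,\frac t{r^2})$. The integral in question is at most
\begin{equation}\label{avg}
 \frac C{r^2}\int_0^{r^2}\!\!\io\chi_ru|Y|^2.
\end{equation}
We use $u\le\frac1r+u^\sharp$, where $u^\sharp:=(u-\frac1r)_+$. By (\ref{z3}), $\frac1r\io\chi_r|Y|^2\le Cr^2$. For $r<1/\xi_0$, (\ref{super}) and $\sig>1$ give
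$u^\sharp\le k_S^{-1}r^{\sig-1}S(u)$. The function $\Pi(\xi):=\int_0^\xi(\tau-\frac1r)_+\Psi'(\tau)\,d\tau$ satisfies $u^\sharp\na\Psi(u)=\na\Pi(u)$, and by (\ref{g}),
\[
 0\le\Pi(\xi)\le\int_0^\xi\tau\Psi'(\tau)\,d\tau=\xi\Psi(\xi)+g(\xi)\le C\xi^\vt.
\]
We multiply the identity $Y=(Y-\na v)-\na z+\na\Psi(u)$ by $\chi_ru^\sharp Y$ and integrate. Young's inequality and (\ref{z1}) then yield
\begin{align*}
 \frac12\io\chi_ru^\sharp|Y|^2&\le\io\chi_ru^\sharp|Y-\na v|^2+\io u^\sharp|\na z|^2-\io\Pi(u)\,\na\cdot(\chi_rY)\\
 &\le Cr+Cr^{\sig-1}\io S(u)|\na z|^2+C\|u\|_1^\vt\,\|\na\cdot(\chi_rY)\|_{\frac1{1-\vt}}.
\end{align*}
Since $\frac1{1-\vt}<3$, (\ref{z3}) shows that
\[
 \|\na\cdot(\chi_rY)\|_{\frac1{1-\vt}}=r^{3(1-\vt)-1}\|\na\cdot(\chi\na Z)\|_{L^{\frac1{1-\vt}}(B_2)}\le Cr^\alpha.
\]
We insert these bounds into (\ref{avg}) and apply Lemma \ref{diss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
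As $a>0$, $\sig>1$ and $\alpha>0$, Lemmas \ref{low} and \ref{up} contradict each other for small $r$. Thus (\ref{H}) cannot occur, and for all sufficiently small $r$
every triple in $\cB_r$ leads to $\tm\le r^2$. We fix such an $r$ with $r^2<T^\star$ and take $\varepsilon:=r^2$ and
$(u^\circ,v^\circ,w^\circ):=(\us^r,\ \cV\us^r+\phi_0,\ \cW\us^r)$. Unboundedness of $u$ follows from Lemma \ref{loc}.
\end{proof}

\section{Global existence for subcritical $\sig$. Proof of Proposition \ref{prop}}

Suppose that $\tm<\infty$. Then $\io u$ and $\io w$ are bounded on $(0,\tm)$. In this section constants may depend on the data and on $\tm$.
By the assumption on $\sig$, we can fix $\vt\in(0,\frac2n)$ such that
\begin{equation}\label{vt}
 \sig\le\vt\qquad\mbox{or}\qquad\sig-\vt<m-1+\frac2n.
\end{equation}

\begin{lem}\label{sm}
For each $l\ge\frac1{1-\vt}$ there is $C>0$ such that
\[
 \int_0^t\!\!\io\big(|\Del v|^l+w^l\big)\le C+C\int_0^t\!\!\io u^{(1-\vt)l}\qquad\mbox{for all }t\in(0,\tm).
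\]
\end{lem}
\begin{proof}
Let $\frac1q:=\frac1l+\vt\le1$. We use (\ref{tv}) and (\ref{phi}) with $\us=0$, together with (\ref{sg}) and $k(s)\le\lambda_2s$, to see that
\[
 \|\Del v(t)\|_l+\|w(t)\|_l\le C+C\int_0^t\big(1+s^{-n\vt/2}\big)\|u(t-s)\|_q\,ds.
\]
The kernel is integrable on $(0,\tm)$, and $\|u\|_q^l\le\|u\|_1^{\vt l}\io u^{(1-\vt)l}$ by H\"older's inequality. The claim follows from Young's convolution inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $p$ be large. Testing the first equation of (\ref{0}) by $(u+1)^{p-1}$ and integrating by parts twice in the taxis term, we find $c>0$ such that
\[
 \frac d{dt}\io(u+1)^p+c\io\big|\na(u+1)^{\frac{p+m-1}2}\big|^2\le C\io(u+1)^{p+\sig-1}|\Del v|+C\io(u+1)^{p-1}w.
\]
With $q:=p+\sig-\vt$ and $l:=\frac q{1-\vt}$, Young's inequality bounds the right-hand side by
$C\io\{(u+1)^q+|\Del v|^l+(u+1)^p+w^p\}$. Lemma \ref{sm}, applied with the exponents $l$ and $p$, gives
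\[
 \io(u(\cdot,t)+1)^p+c\int_0^t\!\!\io\big|\na(u+1)^{\frac{p+m-1}2}\big|^2\le C+C\int_0^t\!\!\io\big\{(u+1)^q+(u+1)^p\big\}.
\]
By (\ref{vt}), either $q\le p$ or $q<p+m-1+\frac2n$. In the second case, the term containing $q$ can be absorbed by means of Young's inequality and the Gagliardo-Nirenberg estimate
\[
 \io(u+1)^{p+m-1+\frac2n}\le C\io\big|\na(u+1)^{\frac{p+m-1}2}\big|^2+C,
\]
which uses the mass bound. In both cases Gronwall's lemma shows that $\|u\|_p$ is bounded on $(0,\tm)$.

As $p$ was arbitrary, $w$ and $\na v$ are bounded, and the flux $S(u)\na v$ is bounded in $L^p(\Om)$ for every finite $p$. For a diffusivity
with $D(\xi)\ge k_D\xi^{m-1}$ for large $\xi$, the Moser iteration of \cite[Lemma A.1]{TW12} turns such bounds for the solution, the flux and the source
into a bound for $\|u\|_\infty$ on $(0,\tm)$. This contradicts Lemma \ref{loc}.
\end{proof}

\end{document}
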